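\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathfrak H}}

\title{Difference equations and higher order automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} Diamantis and Sreekantan classified the smooth
automorphic forms of all orders and even weights by means of Chen's iterated
integrals. We give a short proof of their theorem. It consists in solving one
system of difference equations repeatedly, and it uses only the freeness of
the group and a partition of unity.

\section{Introduction}

Automorphic forms of higher order arose from Goldfeld's Eisenstein series with
modular symbols (\cite{G}, \cite{CDO}) and from the study of crossing
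probabilities (\cite{KZ}). For a Fuchsian group $\Gamma$ of genus $g$ with
$m\ge 1$ cusps and no elliptic elements, the main theorem of Diamantis and
Sreekantan (\cite{DS}, Theorem 4.4) identifies the forms of order $s+1$,
modulo those of order $s$, with $(2g+m-1)^s$ copies of the space of invariant
forms. The identification is given by an explicit map $\psi$, and the
difficulty is to show that $\psi$ is onto. Their proof uses iterated
integrals, Massey products and the Eichler--Shimura isomorphism.

The shortest earlier route that we know, and the closest to ours, is due to
Deitmar (\cite{D}, Proposition 2.3.4; see also \cite{DH}, Section 3). It has
three steps. One shows that $H^1$ of $\Gamma$ with values in smooth functions
vanishes, by averaging a cocycle against a partition of unity. One extends
this vanishing to higher order cohomology by induction, through long exact
sequences of Ext groups. Finally, to reach the explicit statement of
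\cite{DS}, one needs a basis of $J^s/J^{s+1}$, where $J$ is the augmentation
ideal. Bruggeman and Diamantis obtain a dual basis by recursion on a free
group (\cite{BD}, Section 3.2), on the way to deeper results on Maass forms.

In this paper we show that the second and third steps can be dropped. The idea
is to prove more than is asked: $\psi$ makes sense on \emph{all} smooth
functions, and it maps them onto \emph{all} tuples of smooth functions. On
this larger space $\psi$ is the $s$-fold iterate of a single difference
operator, so only the case $s=1$ needs an argument. Moreover, every preimage
of a tuple of invariant forms has order $s+1$ automatically.

The case $s=1$ is Lemma \ref{solve}. It is a concrete form of the vanishing of
$H^1$ mentioned above, and we do not claim it as new. We prove it in full,
without cocycles, using a recursion of the kind found in \cite{BD} and, as in
\cite{D}, a partition of unity. Our contribution is the direct passage from
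this lemma to the theorem.

\section{Automorphic forms of higher order}

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a Fuchsian group of finite
covolume, of genus $g$, with $m\ge 1$ cusps and without elliptic elements. (In
\cite{DS} it is also assumed that $\Gamma\subset\mathrm{PSL}_2(\ZZ)$.) If
$\HH$ denotes the upper half-plane, then $\pi:\HH\to Y=\Gamma\backslash\HH$ is
a covering with group $\Gamma$. The Fricke--Klein presentation (\cite{L},
Chapter VII) has generators $\gamma_1,\dots,\gamma_{2g+m}$ and the single
defining relation
$$[\gamma_1,\gamma_{g+1}]\cdots[\gamma_g,\gamma_{2g}]\,
\gamma_{2g+1}\cdots\gamma_{2g+m}=1.$$
This relation only eliminates the last generator. Thus $\Gamma$ is free on
$\gamma_1,\dots,\gamma_n$, where $n=2g+m-1$.

Fix an even integer $k$. The formula
$$(f|_k\gamma)(z)=j(\gamma,z)^{-k}f(\gamma z),\qquad
j\Big(\begin{pmatrix}a&b\\c&d\end{pmatrix},z\Big)=cz+d,$$
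makes the space $C^\infty(\HH)$ of smooth complex functions a right
$\ZZ[\Gamma]$-module. Let $J$ be the two-sided ideal spanned by all
$\gamma-1$, and put $J^0=\ZZ[\Gamma]$. The space of \emph{automorphic forms of
weight $k$ and order $s$} is
$$M_k^s=\{f\in C^\infty(\HH): f|_k\delta=0\text{ for all }\delta\in J^s\}.$$
As in \cite{DS}, no growth condition is imposed. In particular $M_k^0=0$, and
$M_k^1$ consists of the invariant functions.

For a word $I=(i_1,\dots,i_s)$ of length $|I|=s$ in the letters $1,\dots,n$,
write
$$\delta_I=(\gamma_{i_1}-1)\cdots(\gamma_{i_s}-1).$$
These elements suffice to test the order of a function.

\begin{prop}\label{order}
Let $f\in C^\infty(\HH)$, $s\ge 1$ and $t\ge 0$. Then $f\in M_k^{s+t}$ if and
only if $f|_k\delta_I\in M_k^t$ for all words $I$ of length $s$.
\end{prop}

\begin{proof}
The standard identities
$$\alpha\beta-1=(\alpha-1)\beta+(\beta-1),\qquad
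\alpha^{-1}-1=-(\alpha-1)\alpha^{-1}$$
show that $J=\sum_i(\gamma_i-1)\ZZ[\Gamma]$. Multiplying on the right by $J^t$
gives $J^{1+t}=\sum_i(\gamma_i-1)J^t$. By induction on $s$,
\begin{equation}\label{ideal}
J^{s+t}=\sum_{|I|=s}\delta_I J^t.
\end{equation}
So $J^{s+t}$ annihilates $f$ exactly when $J^t$ annihilates every
$f|_k\delta_I$.
\end{proof}

\section{Difference equations}

Since the generators satisfy no relations, the $n$ first differences of a
function can be prescribed arbitrarily.

\begin{lem}\label{solve}
For any $h_1,\dots,h_n\in C^\infty(\HH)$ there is an $f\in C^\infty(\HH)$ such
that
$$f|_k(\gamma_i-1)=h_i\qquad(i=1,\dots,n).$$
\end{lem}

\begin{proof}
Cover $Y$ by open sets $U$ for which $\pi^{-1}(U)$ is the disjoint union of
the translates $\gamma D$, $\gamma\in\Gamma$, of an open disc $D$. We first
solve the system on one such $\pi^{-1}(U)$. There it consists of one condition
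for each pair $(i,\gamma)$, namely
\begin{equation}\label{edge}
j(\gamma_i,z)^{-k}f(\gamma_i z)-f(z)=h_i(z)\qquad(z\in\gamma D).
\end{equation}
This condition involves only the discs $\gamma D$ and $\gamma_i\gamma D$.
Given a smooth $f$ on either of them, it defines a smooth $f$ on the other.
Join these two discs by an edge. The resulting graph is the Cayley graph of
$\Gamma$ for a set of free generators, so it is a tree. Put $f=0$ on $D$ and
extend $f$ outwards along the tree by \eqref{edge}. Each disc is reached
exactly once and each edge is used, so we obtain a smooth solution $f_U$ on
$\pi^{-1}(U)$.

Now take a locally finite smooth partition of unity $(\rho_U)$ on $Y$ with
$\operatorname{supp}\rho_U\subset U$, and set
$$f=\sum_U(\rho_U\circ\pi)f_U\in C^\infty(\HH),$$
where each term is extended by zero. Since $\rho_U\circ\pi$ is
$\Gamma$-invariant,
\[
f|_k(\gamma_i-1)=\sum_U(\rho_U\circ\pi)\cdot\big(f_U|_k(\gamma_i-1)\big)
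=\sum_U(\rho_U\circ\pi)h_i=h_i.\qedhere
\]
\end{proof}

\section{The classification of forms of higher order}

We can now prove Theorem 4.4 of \cite{DS}.

\begin{thm}\label{main}
For every $s\ge 1$, the map $\psi(f)=(f|_k\delta_I)_{|I|=s}$ gives an exact
sequence
$$0\to M_k^s\hookrightarrow M_k^{s+1}\xrightarrow{\psi}
\bigoplus_{i=1}^{(2g+m-1)^s}M_k^1\to 0.$$
\end{thm}

\begin{proof}
By Proposition \ref{order} with $t=1$, the $n^s$ components of $\psi(f)$ lie
in $M_k^1$. By the same proposition with $t=0$, the kernel of $\psi$ is
$M_k^s$.

Let $f_I\in M_k^1$ be given for all words $I$ of length $s$. For the words $L$
of length $s-1,s-2,\dots,0$ in turn, use Lemma \ref{solve} to choose
$f_L\in C^\infty(\HH)$ with
$$f_L|_k(\gamma_i-1)=f_{(L,i)}\qquad(i=1,\dots,n),$$
where $(L,i)$ is $L$ followed by the letter $i$. The function $f$ attached to
the empty word then satisfies $f|_k\delta_I=f_I$ for all $I$ of length $s$. By
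Proposition \ref{order} with $t=1$ it lies in $M_k^{s+1}$, and
$\psi(f)=(f_I)_I$.
\end{proof}

We end with two complements, neither of which is needed above.

First, the weight $0$ statement that \cite{DS} proves with iterated integrals
(Proposition 4.1 there) follows at once. Let $\tilde M_0^{s+1}$ consist of the
$f\in M_0^{s+1}$ such that $f|_0\delta$ is constant for all $\delta\in J^s$.
By \eqref{ideal} with $t=0$, this space is $\psi^{-1}(\C^{n^s})$. Hence
Theorem \ref{main} restricts to an exact sequence
$$0\to M_0^s\hookrightarrow\tilde M_0^{s+1}\xrightarrow{\psi}\C^{n^s}\to 0.$$
The Hodge-type filtration given as an application in \cite{DS} is defined in
terms of particular iterated integrals, and we do not revisit it.

Second, Theorem \ref{main} remains true if $\Gamma$ has elliptic elements, a
case in which \cite{DS} proves only left exactness. As in \cite{BD}, we divide
by the normal subgroup $N$ that these elements generate. By the Fricke--Klein
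presentation, $\Gamma/N$ is free on the images of $\gamma_1,\dots,\gamma_n$.
If $\varepsilon\in\Gamma$ has finite order $e$, then each $f\in M_k^s$ is
annihilated by $(\varepsilon-1)^s$ and by $\varepsilon^e-1$. It is therefore
annihilated by $\varepsilon-1$, because $1$ is a simple root of $x^e-1$. So we
may replace $C^\infty(\HH)$ by its subspace of $N$-invariants, and $\Gamma$ by
$\Gamma/N$. Only the proof of Lemma \ref{solve} needs a change. Take $D$ so
small that $\gamma D$ meets $D$ only when $\gamma$ fixes the centre of $D$,
which forces $\gamma\in N$. Then the open sets $\gamma ND$, for
$\gamma\in\Gamma/N$, are disjoint, and we use them in place of the discs.
Since $N$ is normal, each extension by \eqref{edge} preserves $N$-invariance.
The gluing is unchanged, as $\pi$ is still a holomorphic map onto the Riemann
surface $Y$.

\end{document}
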